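\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}

\begin{document}

\title[Characters as periods]{Characters of an extension of $V_{-1}(\mathfrak{sl}(n))$ as periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that the (super)character of the infinite extension $\U$ of $V_{-1}(\mathfrak{sl}(n))$, $n\ge3$, is quasi-modular of weight one and depth one. The (super)character is a period of an elliptic function, and its transformation law is a change of variable. We also verify that the depth is exactly one and control the growth at the cusps. For even $n$ the original statement needs a correction: the multiplier on $\Gamma_0(n)$ is a $2\times2$ matrix, and a scalar multiplier exists on $\Gamma_0(2n)$ but not on $\Gamma_0(n)$.
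\end{abstract}

\maketitle

\section{Introduction}

Finiteness properties of a vertex algebra are often visible in the modular behavior of its character. For example, the character of a quasi-lisse vertex algebra solves a modular linear differential equation, and in important cases it is quasi-modular \cite{AK}.

An instructive family comes from the simple affine vertex algebra $V_{-1}(\mathfrak{sl}(n))$, where $n\ge3$ throughout. Its irreducible ordinary modules $V_s$, $s\in\Z$, were classified by Adamovi\'c and Per\v se \cite{AP}, and their characters go back to Kac and Wakimoto \cite{KW}. Adamovi\'c and Milas \cite{AM} assembled them into a vertex operator (super)algebra and its modules,
\[
\U=\bigoplus_{m\in\Z}V_{nm},\qquad \U_k=\bigoplus_{s\equiv k \bmod n}V_s ,
\]
where $V_{nm}$ has the parity of $nm$. Their main result on characters \cite[Theorems 1.3 and 6.1]{AM} says that $\ch[\U]$ and $\sch[\U]$ are quasi-modular. In its precise form, it says that $\sch[\U]$ for odd $n$, and $\ch[\U]$ for even $n$, have weight one and depth one on $\Gamma_0(n)$, with a multiplier. This is the theorem we reprove. We use $\U$ only as a graded superspace, and we assume no result of \cite{AM}.

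The proof in \cite{AM} writes the (super)character as the constant term of a meromorphic Jacobi form. It then expands that form at its pole and applies the formula of \cite{BFM,DMZ} for the finite part, which involves Bernoulli numbers and Eisenstein series. For odd $n$, Milas \cite{M} later obtained a more explicit result from the constant terms of powers of $\wp$. General constant terms of elliptic functions have been treated by residue formulas \cite[Appendix A]{OP}, \cite{PP}, and by regularized integrals \cite{LZ}.

We start from the same constant term as \cite{AM}, but we do not evaluate it. It is one of the two periods of an elliptic function, and a modular transformation only changes the basis of the period lattice. This gives the transformation law at once for both parities of $n$ (Proposition \ref{period}), with no Laurent expansion and no Eisenstein series. The principle is classical: it is how the quasi-periods of the Weierstrass zeta function explain the behavior of $E_2$ \cite[Appendix 1]{Ka}. Li and Zhou \cite[Remark 2.23]{LZ} likewise attribute the quasi-modularity of such integrals to the choice of a cycle. Our contribution is to apply the principle directly to $\U$, to prove that the depth does not drop, and to determine the correct level.

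\begin{theorem}\label{main}
Let $n\ge3$. Forms are understood as in Section \ref{defs}.
\begin{enumerate}
\item For $n$ odd, $\sch[\U]$ is quasi-modular of weight $1$ and depth exactly $1$ on $\Gamma_0(n)$, and $\ch[\U]$ is modular of weight $0$ on $\Gamma_0(2n)$. Both have scalar multipliers.
\item For $n$ even, the pair $(\ch[\U],\ch[\U_{n/2}])$ is quasi-modular of weight $1$ and depth exactly $1$ on $\Gamma_0(n)$, with a $2\times2$ matrix multiplier. The function $\ch[\U]=\sch[\U]$ alone is so on $\Gamma_0(2n)$, with a scalar multiplier.
\item For $n$ even, $\ch[\U]$ is not quasi-modular of weight $1$ and depth $1$ on $\Gamma_0(n)$ for any scalar multiplier.
\end{enumerate}
\end{theorem}

By (3), the even case as printed in \cite{AM} (we refer to the arXiv version) is false if the multiplier is a scalar, and (2) is its correct form. The reason is that half of the elements of $\Gamma_0(n)$ send the theta function in the numerator to a different theta function.

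Section 2 writes the characters as integrals. Section 3 proves (1) and (2). Section 4 proves (3) and compares the result with the known formula for $n=3$.

\section{The characters of $V_s$ and of $\U$}

\subsection{Theta functions}
Let $\tau=x+iy$ with $y>0$, and put $q^r=e^{2\pi ir\tau}$ and $\zeta^r=e^{2\pi irz}$. Write $(a)_\infty=\prod_{m\ge0}(1-aq^m)$ and $\eta=q^{1/24}(q)_\infty$. We use
\begin{align*}
\theta_1(z;\tau)&=\sum_{m\in\Z}(-1)^mq^{\frac12(m-\frac12)^2}\zeta^{m-\frac12}
 =q^{\frac18}\zeta^{-\frac12}(q)_\infty(\zeta)_\infty(q\zeta^{-1})_\infty,\\
\theta_2(z;\tau)&=\sum_{m\in\Z}q^{\frac12(m-\frac12)^2}\zeta^{m-\frac12}
 =q^{\frac18}\zeta^{-\frac12}(q)_\infty(-\zeta)_\infty(-q\zeta^{-1})_\infty,\\
\theta_3(z;\tau)&=\sum_{m\in\Z}q^{\frac12m^2}\zeta^m .
\end{align*}
Under $z\mapsto z+1$ these are multiplied by $-1,-1,1$ respectively. Under $z\mapsto z+\tau$ they are multiplied by $-1,1,1$ times $q^{-1/2}\zeta^{-1}$.

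For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ we always write $j=c\tau+d$. The classical transformation laws \cite[Chapters 9 and 10]{R} are
\begin{equation}\label{theta}
\eta(\gamma\tau)=\epsilon\, j^{1/2}\eta(\tau),\qquad
\theta_k(z/j;\gamma\tau)=\epsilon' j^{1/2}e^{\pi icz^2/j}\,\theta_l(z;\tau),
\end{equation}
where $\epsilon,\epsilon'$ are $24$th roots of unity independent of $z$ and $\tau$. The second law holds
\begin{itemize}
\item with $k=l=1$ for all $\gamma$;
\item with $k=l=2$ if $c$ is even, and with $k=l=3$ if $b$ and $c$ are even;
\item with $\{k,l\}=\{2,3\}$ if $b$ is even and $c$ is odd.
\end{itemize}

\subsection{The modules $V_s$}
Characters are normalized as traces of $q^{L(0)}$ times $q^{-1/24}$ to the power of the central charge. Put $\rho=(n+1)/24$.

We need one fact from representation theory \cite{KW,AP}. Consider the rank $n$ Weyl vertex algebra. It has central charge $-n$ and is freely generated by $2n$ even fields of weight $\frac12$, half of charge $1$ and half of charge $-1$. Its subspace of charge $s$ is the tensor product of $V_s$ and a Heisenberg Fock module with character $q^{-s^2/2n}/\eta$, compatibly with the conformal structures. Taking traces gives
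\begin{equation}\label{weyl}
\sum_{s\in\Z}\ch[V_s]\,q^{-s^2/2n}\zeta^s=
\frac{q^{\rho}(q)_\infty}{(q^{1/2}\zeta)_\infty^n(q^{1/2}\zeta^{-1})_\infty^n},
\qquad |\operatorname{Im}z|<y/2 .
\end{equation}
In particular $\ch[V_0]=q^\rho(1+O(q))$, and $\ch[V_s]$ starts with the power $q^{\rho+|s|/2+s^2/2n}$.

\subsection{The integral formula}
For $k=1,2,3$ define
\[
G_k(z;\tau)=\eta(\tau)^{n+1}\,\frac{\theta_k(nz;n\tau)}{\theta_1(z;\tau)^n},
\qquad
f_k(\tau)=\int_w^{w+1}G_k(z;\tau)\,dz,
\]
where $w=(\tau-1)/2$ and the path is horizontal. We use $k=1$ only for odd $n$, and $k=3$ only for even $n$. The next lemma is the constant term formula of \cite[Section 6]{AM}, together with a bound.

\begin{lemma}\label{integral}
We have $f_1=\sch[\U]$, $f_2=\ch[\U]$ and $f_3=\ch[\U_{n/2}]$. These functions are holomorphic, and $|f_k(\tau)|\le e^{\pi n/(6y)}$.
\end{lemma}

\begin{proof}
In \eqref{weyl} replace $\zeta$ by $q^{-1/2}\zeta$ and multiply by $q^{-n/8}\zeta^{n/2}$. This gives
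\[
\frac{\eta^{n+1}}{\theta_1(z;\tau)^n}=\sum_{s\in\Z}\ch[V_s]\,q^{-(s+n/2)^2/2n}\zeta^{s+n/2},
\qquad 0<\operatorname{Im}z<y .
\]
Up to the sign $(-1)^m$ for $k=1$, the $m$th term of $\theta_k(nz;n\tau)$ is $q^{r^2/2n}\zeta^r$. Here $r=nm-n/2$ for $k=1,2$, and $r=nm$ for $k=3$. Integrating this term against the series above gives $\ch[V_s]$ with $s=-r-n/2$. Summing over $m$ proves the three identities.

Characters have nonnegative coefficients. So \eqref{weyl}, taken at $iy$ with $\zeta=1$, bounds $\sum_s|\ch[V_s](\tau)|$ by $\prod_{m\ge1}(1-e^{-2\pi y(m-1/2)})^{-2n}$. The logarithm of this product is $\sum_{l\ge1}n/(l\sinh\pi ly)\le\pi n/(6y)$. This proves the bound, and also the convergence of the $q$-series for all $y>0$.
\end{proof}

\section{Quasi-modularity of ${\rm (s)ch}[\U](\tau)$}

\subsection{Definitions}\label{defs}
A \emph{multiplier} on a group $\Gamma\subset SL_2(\Z)$ is a homomorphism $\chi:\Gamma\to GL_r(\C)$. It is \emph{scalar} if $r=1$. Call a holomorphic $\C^r$-valued function $F$ \emph{tame} if for each $\delta\in SL_2(\Z)$ there is $C$ such that $F(\delta\tau)=O(e^{Cy})$ as $y\to\infty$ with $x$ bounded. A tame $F$ is \emph{modular of weight $k$} if $F(\gamma\tau)=j^k\chi(\gamma)F(\tau)$ for $\gamma\in\Gamma$. Thus poles at the cusps are allowed. They occur already for $n=3$ (Section \ref{example}).

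A tame $f$ is \emph{quasi-modular of weight $1$ and depth exactly $1$} if there is a tame $g\ne0$ such that
\begin{equation}\label{qm}
f(\gamma\tau)=\chi(\gamma)\bigl(jf(\tau)+c\,g(\tau)\bigr),\qquad
g(\gamma\tau)=j^{-1}\chi(\gamma)g(\tau)\qquad(\gamma\in\Gamma).
\end{equation}
Equivalently, $f=h+\frac{\pi i}{6}E_2\,g$, where $h$ and $g\neq0$ are modular of weights $1$ and $-1$ with multiplier $\chi$.

\subsection{The integrand}
To treat both parities together, set
\[
G=G_1,\quad f=f_1\quad(n\text{ odd}),\qquad
G=\binom{G_2}{G_3},\quad f=\binom{f_2}{f_3}\quad(n\text{ even}).
\]

\begin{lemma}\label{jacobi}
The function $G$ is elliptic for $\Z\tau+\Z$ and has no poles outside this lattice. There is a multiplier $\chi$ on $\Gamma_0(n)$ with
\begin{equation}\label{G}
G(z/j;\gamma\tau)=j\,\chi(\gamma)\,G(z;\tau).
\end{equation}
For even $n$, the matrix $\chi(\gamma)$ is diagonal if $2n\mid c$ and antidiagonal otherwise. For odd $n$, the function $G_2$ satisfies \eqref{G} on $\Gamma_0(2n)$ with a scalar multiplier.
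\end{lemma}

\begin{proof}
The first sentence follows from the shift rules and the product for $\theta_1$. For $\gamma\in\Gamma_0(n)$ put $\gamma'=\left(\begin{smallmatrix}a&nb\\c/n&d\end{smallmatrix}\right)\in SL_2(\Z)$. Then $\gamma'(n\tau)=n\gamma\tau$, with the same automorphy factor $j$. Apply \eqref{theta} with $\gamma'$ to $\theta_k(nz;n\tau)$, and with $\gamma$ to the other factors. The exponentials cancel, and the power of $j$ is $\frac{n+1}2+\frac12-\frac n2=1$. The three cases of \eqref{theta}, applied to $\gamma'$, give the stated shapes of $\chi(\gamma)$. Finally, $\chi$ is a homomorphism because $j$ is a cocycle and the components of $G$ are linearly independent.
\end{proof}

\subsection{Periods}
The residues of an elliptic function in a period parallelogram add up to zero. Since $G$ has only one pole modulo the lattice, its residues vanish, and it has a meromorphic primitive $Z(z;\tau)$ on $\C$. For $\lambda\in\Z\tau+\Z$ the \emph{period}
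\[
P(\lambda;\tau)=Z(z+\lambda;\tau)-Z(z;\tau)
\]
is independent of $z$ and additive in $\lambda$. By definition $P(1;\tau)=f(\tau)$. Put $g(\tau)=P(\tau;\tau)-\tau f(\tau)$, so that
\begin{equation}\label{linear}
P(u\tau+v;\tau)=(u\tau+v)f(\tau)+u\,g(\tau)\qquad(u,v\in\Z).
\end{equation}

\begin{proposition}\label{period}
The functions $f$ and $g$ satisfy \eqref{qm} on $\Gamma_0(n)$.
\end{proposition}

\begin{proof}
By \eqref{G}, the functions $Z(z/j;\gamma\tau)$ and $\chi(\gamma)Z(z;\tau)$ have the same derivative in $z$. Hence
\[
P(\lambda/j;\gamma\tau)=\chi(\gamma)P(\lambda;\tau)\qquad(\lambda\in\Z\tau+\Z).
\]
Take $\lambda=c\tau+d$ and $\lambda=a\tau+b$. By \eqref{linear},
\begin{align*}
f(\gamma\tau)&=\chi(\gamma)\bigl((c\tau+d)f(\tau)+c\,g(\tau)\bigr),\\
(\gamma\tau)f(\gamma\tau)+g(\gamma\tau)&=\chi(\gamma)\bigl((a\tau+b)f(\tau)+a\,g(\tau)\bigr).
\end{align*}
The first line is the law for $f$. Subtract $\gamma\tau$ times the first line from the second. Since $a-c\,\gamma\tau=1/j$, this gives the law for $g$.
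\end{proof}

\subsection{The depth}
Write $g=g_1$ for odd $n$ and $g=\binom{g_2}{g_3}$ for even $n$.

\begin{lemma}\label{depth}
Let $k=1$ for odd $n$ and $k=2$ for even $n$. Then $g_k\ne0$.
\end{lemma}

\begin{proof}
Let $\tau=iy$ with $y\to\infty$. We compute $P(\tau;\tau)$ along the segment $z=\frac12+iu$, $|u|\le y/2$. There $\zeta=-t$ with $t=e^{-2\pi u}\in[q^{1/2},q^{-1/2}]$. The product formulas give, uniformly on the segment,
\[
q^{-\rho}G_k=\frac{1+t^n}{(1+t)^n}\bigl(1+O(q^{1/2})\bigr).
\]
Also $q^{-\rho}f_k=1+O(q)$. Therefore
\begin{equation}\label{limit}
q^{-\rho}g_k(iy)=-i\int_{-y/2}^{y/2}\Bigl(1-\frac{1+t^n}{(1+t)^n}\Bigr)du+O(yq^{1/2}).
\end{equation}
The integrand is positive and independent of $y$, so $g_k(iy)\ne0$ for large $y$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1) and (2)}
For $\delta\in SL_2(\Z)$ we have $1/\operatorname{Im}(\delta\tau)=O(y)$ as $y\to\infty$ with $x$ bounded. So each $f_k$ is tame by Lemma \ref{integral}. Fix $\gamma\in\Gamma_0(n)$ with $c\ne0$. Then $c\,g(\tau)=\chi(\gamma)^{-1}f(\gamma\tau)-jf(\tau)$, so $g$ is holomorphic and tame as well. Proposition \ref{period} and Lemma \ref{depth} now prove the assertion about $\sch[\U]$ in (1). They also prove (2), because $\chi$ is diagonal on $\Gamma_0(2n)$.

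It remains to treat $\ch[\U]=f_2$ for odd $n$. In this case $G_2(z+1)=G_2(z)$ and $G_2(z+\tau)=-G_2(z)$. Integrating around the parallelogram with vertices $(\pm1\pm\tau)/2$ gives
\[
f_2(\tau)=-\pi i\operatorname*{Res}_{z=0}G_2(z;\tau)\,dz .
\]
By Lemma \ref{jacobi}, the substitution $z\mapsto z/j$ in this residue shows that $f_2$ is modular of weight $0$ on $\Gamma_0(2n)$. \qed

\section{The level for even $n$, and an example}

\subsection{Proof of Theorem \ref{main} (3)}
Suppose that $f_2$ and some $\tilde g$ satisfy \eqref{qm} on $\Gamma_0(n)$ with a scalar multiplier $\psi$. Take $\gamma=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$, for which $\chi(\gamma)$ is antidiagonal. Comparing the two expressions for $f_2(\gamma\tau)$ gives a constant $\kappa\ne0$ with
\begin{equation}\label{compare}
(n\tau+1)f_2+n\tilde g=\kappa\bigl((n\tau+1)f_3+ng_3\bigr).
\end{equation}
The functions $G$ and $f$ are invariant under $\tau\mapsto\tau+24$. So $\chi$ and $\psi$ are trivial on this translation, and $g_3$ and $\tilde g$ are invariant under it too. Subtracting \eqref{compare} from its translate gives $f_2=\kappa f_3$. This is impossible, since $f_2$ starts with $q^\rho$ and $f_3$ starts with $q^{\rho+3n/8}$. \qed

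\subsection{The case $n=3$}\label{example}
The following check is not needed for the proof. Expanding $(1+t)^n$ and using the beta integral, we find that the right side of \eqref{limit} tends to
\[
-\frac{i}{2\pi}\sum_{m=1}^{n-1}\frac{n}{m(n-m)}
=-\frac i\pi\Bigl(1+\frac12+\dots+\frac1{n-1}\Bigr).
\]
For $n=3$, the formula computed in \cite[Section 6]{AM} is
\[
\sch[\U]=\frac{9E_2(3\tau)-E_2(\tau)}{8}\cdot\frac{\eta(3\tau)^3}{\eta(\tau)^5}.
\]
Since $3E_2(3\tau)-E_2(\tau)$ is modular on $\Gamma_0(3)$, this formula gives
\[
g=-\frac{3i}{2\pi}\,\frac{\eta(3\tau)^3}{\eta(\tau)^5}.
\]
The leading coefficient agrees with the limit above. This $g$ has a pole at the cusp $0$, so the growth condition in Section \ref{defs} cannot be replaced by holomorphy at the cusps.

\end{document}
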